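\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Transitive regular parallelisms]{Transitive regular parallelisms of $\PG(3,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $q=p^h$ with $p$ prime, and put $n:=q^2+q+1$. A \emph{spread} of $\PG(3,q)$ is a partition of the points into lines. It is \emph{regular} if it consists of the one-dimensional $\F_{q^2}$-subspaces for some $\F_{q^2}$-structure on $\F_q^4$. A \emph{parallelism} is a partition of the lines into spreads, necessarily $n$ of them, and it is \emph{regular} if each of these spreads is regular. It is \emph{cyclic} if some collineation permutes its spreads in a single cycle.

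Parallelisms exist for every $q$ \cite{Beu,Den72}, but regular ones are scarce. They are of particular interest because they give rise to translation planes of order $q^4$ admitting $\SL_2(q)$ \cite{JJ,Lun,Wal}. In 1998, Penttila and Williams \cite{PW} constructed two cyclic regular parallelisms for each $q\equiv2\pmod3$. This left open whether there are any others, either for these $q$ or in characteristic $3$. We show that there are none.

To state the result, identify the lines of $\PG(3,q)$ with the points of the quadric $\Tr(xy)=0$, where $x,y\in\F_{q^3}$ and $\Tr$ is the trace to $\F_q$. For $i\in\{1,2\}$, let $\cP_i$ consist of the section of this quadric by
\[
W_i:=\{(x,y)\colon x-y^{q^i}\in\F_q\},
\]
together with its images under the maps $(x,y)\mapsto(cx,y/c)$ with $c^n=1$.

\begin{theorem}\label{main}
Let $\cP$ be a regular parallelism of\/ $\PG(3,q)$, and let $G$ be a group of collineations which permutes the spreads of $\cP$ transitively. Assume one of the following:
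\begin{description}
\item[(a)] $G$ is abelian
\item[(b)] $G\le\PGL_4(q)$
\item[(c)] the index $k$ of $G\cap\PGL_4(q)$ in $G$ satisfies $\gcd(k,n)\le3$.
\end{description}
Then $q\equiv2\pmod3$, and some collineation maps $\cP$ to $\cP_1$ or $\cP_2$. Conversely, if $q\equiv2\pmod3$ then $\cP_1$ and $\cP_2$ are cyclic regular parallelisms, and they are dual to each other.
\end{theorem}

Part (a) shows that, for every $q$, the only cyclic regular parallelisms are those of Penttila and Williams. Condition (c) usually imposes no restriction on $G$. Indeed $k$ divides $h$, the integer $n$ is not divisible by $9$, and every prime divisor of $n$ other than $3$ is congruent to $1$ modulo $3$. So the theorem classifies all transitive regular parallelisms whenever $h$ has no prime divisor congruent to $1$ modulo $3$, for instance when $h\le6$. We do not treat transitive groups which violate (c); the first order where such a group could occur is $q=128$.

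As far as we know, the cyclic regular parallelisms had previously been determined only for $q\equiv1\pmod3$, where an easy argument rules them out, and for some small $q$. Denniston \cite{Den73} found examples for $q=8$, and Prince \cite{Pr98} enumerated all cyclic parallelisms for $q=5$ by computer. Some hypothesis on the group is necessary, since $\PG(3,5)$ has further regular parallelisms with small groups \cite{TZ}. The groups which can act transitively on a parallelism were studied by Johnson and Montinaro \cite{JM}, and the book \cite{Joh} gives a general account of the subject.

Our proof uses power sums, as in Hermite's criterion for permutation polynomials. A spread generates a cyclic parallelism when it maps bijectively onto the set of orbits of lines, and this prescribes the sum over the spread of every invariant function. After a normalization, a regular spread depends on two elements $a,b\in\F_{q^3}$. We exhibit an invariant rational function whose sum over the spread must vanish, but is equal to the monomial $-3a^{2q}b$. In characteristic $3$ the square of this function has sum $a^{3q}b^3$. Thus $ab=0$ in either case. A second sum, which is a Hasse invariant, then forces $a$ and $b$ to lie in $\F_q$. All of these sums are evaluated exactly, so the argument covers every $q\ge5$. For $q=2$ and $q=3$ we quote known results, and for $q=4$ group theory suffices.

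Section~\ref{general} sets up coordinates, and Section~\ref{sums} contains the two summation formulas that we need. In Section~\ref{cyclic} we treat the case that $G$ is the standard cyclic group of order $n$, and in Section~\ref{examples} we verify the examples. The reduction to this cyclic group is carried out in Section~\ref{groups}.

\section{General remarks and a normal form}\label{general}

We first record a standard observation.

\begin{lemma}\label{central}
A central collineation which preserves a parallelism is the identity.
\end{lemma}

\begin{proof}
Each spread contains exactly one line through the center, and this line is fixed. Hence each spread is fixed. An arbitrary line meets the axis in a fixed point, and is the only line of its spread through that point. So every line is fixed.
\end{proof}

Write $K:=\F_{q^3}$, and for $z\in K$ put
\[
z_1:=z,\qquad z_2:=z^q,\qquad z_3:=z^{q^2}.
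\]
Let $\Tr$ and $\Nm$ be the trace and norm from $K$ to $\F_q$. We take the vector space underlying $\PG(3,q)$ to be $V:=\F_qe\oplus K$. Fix a nonzero alternating $\F_q$-trilinear form $\det$ on $K$, and identify $r\wedge s\in\bigwedge^2K$ with the element $y\in K$ for which $\Tr(yt)=\det(r,s,t)$ for all $t\in K$. The pair $(x,y)\in K^2$ then stands for $e\wedge x+y\in\bigwedge^2V$. In these coordinates the lines of $\PG(3,q)$ are the points of the Klein quadric
\[
\cK\colon\quad Q(x,y):=\Tr(xy)=0.
\]
The regular spreads are the sections of $\cK$ by \emph{elliptic solids}, that is, by four-dimensional subspaces on which $Q$ is nondegenerate of Witt index one \cite[Chapters 15 and 17]{Hir}.

For $c\in K^*$, let $\mu_c$ be the collineation which fixes $e$ and multiplies $K$ by $c$. It acts on lines by
\[
\mu_c(x,y)=(cx,\,\Nm(c)y/c).
\]
Let $T:=\{\mu_c\colon\Nm(c)=1\}$, a cyclic group of order $n$. We call an elliptic solid $W$ \emph{admissible} if the $n$ images of $\cO:=W\cap\cK$ under $T$ partition $\cK$. Each $\mu_c$ commutes with $T$, and so takes admissible solids to admissible solids.

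\begin{lemma}\label{average}
If $W$ is admissible, then $q\not\equiv1\pmod3$, and every $T$-invariant function $f\colon\cK\to K$ satisfies
\[
\sum_{v\in\cO}f(v)=\sum_{v\in\cK}f(v).
\]
\end{lemma}

\begin{proof}
If $q\equiv1\pmod3$ then $T$ contains the homology $\mu_\omega$, where $\omega\in\F_q^*$ has order $3$. This contradicts Lemma~\ref{central}. The sum over $\cK$ is $n$ times the sum over $\cO$, and $n\equiv1\pmod p$.
\end{proof}

\begin{proposition}\label{normal}
Every elliptic solid is mapped by some $\mu_c$ to a solid of the form
\[
W(a,b):=\{(x,y)\colon x-ay_2-by_3\in\F_q\}
\]
with $a,b\in K$. Suppose that $W(a,b)$ is elliptic, and put
\[
R(y):=(a_1+b_2)y_1y_2+(a_2+b_3)y_2y_3+(a_3+b_1)y_3y_1 .
\]
Then the following are true:
\begin{description}
\item[(a)] $R(y)\ne0$ for every nonzero $y\in K$ with $\Tr(y)=0$.
\item[(b)] The points of $W(a,b)\cap\cK$ are $(1,0)$ and the $q^2$ points
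\[
\bigl(ay_2+by_3-R(y),\,y\bigr)\qquad\text{with }\Tr(y)=1.
\]
\item[(c)] At the latter points we have $x_3=\xi(y_1,y_2)$, for a polynomial
\[
\xi(Y,Z)=-b_1Y-a_2Z+(\text{terms of degree }2)\in K[Y,Z].
\]
\end{description}
\end{proposition}

\begin{proof}
Let $W$ be an elliptic solid. The subspace $y=0$ is totally singular of dimension $3$, so it meets $W$ in exactly one point $(x_0,0)$. After applying $\mu_{1/x_0}$ we may assume that $x_0=1$. The projection $(x,y)\mapsto y$ then maps $W$ onto $K$, with kernel spanned by $(1,0)$. Thus
\[
W=\{(x,y)\colon x-M(y)\in\F_q\}
\]
for some $\F_q$-linear map $M\colon K\to K$. Such a map is a $K$-linear combination of $y_1,y_2,y_3$. If $d$ is the coefficient of $y_1$, then subtracting $\Tr(dy)$ from $M(y)$ removes this term and does not change $W$. This proves the first assertion.

Write a vector of $W(a,b)$ as $(ay_2+by_3+t,\,y)$ with $t\in\F_q$. At this vector we have
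\begin{equation}\label{Qformula}
Q=R(y)+t\Tr(y).
\end{equation}
The polar form of $Q$ takes the value $\Tr(y)$ on the pair $(1,0)$, $(x,y)$. Since an elliptic quadric contains no line, all of its points other than $(1,0)$ satisfy $\Tr(y)\ne0$. Together with \eqref{Qformula}, this gives (a) and (b).

Finally, $R(y)\in\F_q$, so the points in (b) satisfy $x_3=a_3y_1+b_3y_2-R(y)$. After substituting $y_3=1-y_1-y_2$ we obtain a polynomial of degree at most $2$ in $y_1$ and $y_2$. It has no constant term, and its linear part is
\[
a_3y_1+b_3y_2-(a_2+b_3)y_2-(a_3+b_1)y_1=-b_1y_1-a_2y_2. \qedhere
\]
\end{proof}

\section{Two summation formulas}\label{sums}

The first formula evaluates the sums of certain rational functions over the affine plane $\Tr(y)=1$. Sums of negative powers over affine subspaces of a finite field go back to Carlitz; see \cite{Hou} for their use in the study of permutation rational functions.

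\begin{lemma}\label{residue}
Let $1\le m\le q-1$, and let $g\in K[Y,Z]$ have total degree at most $q+2m-3$. Then
\[
\sum_{\substack{y\in K\\ \Tr(y)=1}}\frac{y_3\,g(y_1,y_2)}{(y_1y_2)^m}
\]
equals the coefficient of $Y^{m-1}Z^m$ in $g$.
\end{lemma}

\begin{proof}
Put
\[
L:=1-Y-Y^q,\qquad P:=Y^{q^2}-L,\qquad H:=\frac{L\cdot g(Y,Y^q)}{Y^{m(q+1)}} .
\]
The roots of $P$ are the $q^2$ elements $y\in K$ of trace $1$, and each of them satisfies $y_3=L(y)$. Since $P'=1$, the sum in question is the sum of the residues of $(H/P)\,dY$ at the roots of $P$. By the residue theorem, it is the negative of the sum of the residues at $0$ and $\infty$.

At $0$ we have $-L/P=1+O(Y^{q^2})$. As $m(q+1)<q^2$, the negative of the residue at $0$ is the coefficient of $Y^{mq+m-1}$ in $g(Y,Y^q)$. A monomial $Y^iZ^j$ of $g$ contributes to this coefficient only if
\[
(i,j)=(m-1+\ell q,\;m-\ell)
\]
for some $\ell\ge0$. Its degree is then $2m-1+\ell(q-1)$, so the degree bound forces $\ell=0$. Hence the point $0$ contributes the coefficient of $Y^{m-1}Z^m$ in $g$.

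At $\infty$ we have $1/P=Y^{-q^2}+O(Y^{q-2q^2})$, while the Laurent polynomial $H$ has degree at most
\[
q(q+2m-2)-m(q+1)\le 2q^2-q-2 .
\]
Up to sign, the residue at $\infty$ is therefore the coefficient of $Y^{q^2-1}$ in $H$. A monomial $Y^iZ^j$ of $(1-Y-Z)g(Y,Z)$ contributes to it only if
\[
(i,j)=(m-1+\ell q,\;q+m-\ell)
\]
for some $\ell\ge0$. Such a monomial has degree at least $q+2m-1$, which is too large. So the residue at $\infty$ vanishes.
\end{proof}

The second formula comes from Chevalley's method. It is a special case of the familiar relation between point counts and the Hasse invariant, in the coordinate-free form used by Fedder \cite{Fed}. By a form on an $\F_q$-vector space we mean a homogeneous polynomial with coefficients in $\overline{\F}_q$.

\begin{lemma}\label{hasse}
Let $W$ be a four-dimensional vector space over\/ $\F_q$, and let $Q$ be a quadratic form on $W$ defined over\/ $\F_q$. Suppose that $\lambda_1,\dots,\lambda_4$ are linear forms on $W$ which are linearly independent over\/ $\overline{\F}_q$, and that $Q\equiv\lambda_3\lambda_4$ modulo the ideal $(\lambda_1,\lambda_2)$. Then
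\[
\sum_{\substack{v\in W\\ Q(v)=0}}\bigl(\lambda_1(v)\lambda_2(v)\bigr)^{q-1}\ne0 .
\]
\end{lemma}

\begin{proof}
Let $t_1,\dots,t_4$ be coordinates on $W$ over $\F_q$. The sum over $W$ of a monomial in the $t_i$ is $1$ if all four exponents are positive multiples of $q-1$, and is $0$ otherwise. In particular $(\lambda_1\lambda_2)^{q-1}$ sums to zero over $W$. Thus the sum in the statement equals
\[
\sum_{W}(1-Q^{q-1})(\lambda_1\lambda_2)^{q-1}=-\sum_W(\lambda_1\lambda_2Q)^{q-1},
\]
which is the negative of the coefficient of $(t_1t_2t_3t_4)^{q-1}$ in $(\lambda_1\lambda_2Q)^{q-1}$. All other monomials of degree $4(q-1)$ lie in the ideal $I:=(t_1^q,\dots,t_4^q)$. So we must show that $(\lambda_1\lambda_2Q)^{q-1}\notin I$. This holds because $I=(\lambda_1^q,\dots,\lambda_4^q)$ and
\[
(\lambda_1\lambda_2Q)^{q-1}\equiv(\lambda_1\lambda_2\lambda_3\lambda_4)^{q-1}\pmod I. \qedhere
\]
\end{proof}

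\section{The case that $G=T$}\label{cyclic}

In this section we determine the admissible solids.

\begin{theorem}\label{admissible}
If $q\ge5$ and $W$ is admissible, then $q\equiv2\pmod3$ and some $\mu_c$ maps $W$ to $W_1$ or $W_2$.
\end{theorem}

By Proposition~\ref{normal} we may assume that $W=W(a,b)$. We need two lemmas, one for each summation formula.

\begin{lemma}\label{product}
If $q\ge5$ and $W(a,b)$ is admissible, then $ab=0$.
\end{lemma}

\begin{proof}
Define
\[
\Phi(x,y):=\frac{x_3^3\,y_3}{(y_1y_2)^2}\quad\text{for }y\ne0,\qquad\Phi(x,0):=0 .
\]
This is homogeneous of degree $0$ over $\F_q$, so it is a function on $\cK$. Replacing $(x,y)$ by $(cx,y/c)$ multiplies $\Phi$ by $\Nm(c)^2$, so $\Phi$ is $T$-invariant. For $\lambda\in\F_q^*$, the map $(x,y)\mapsto(\lambda x,y)$ permutes $\cK$ and multiplies $\Phi$ by $\lambda^3$. Hence Lemma~\ref{average} gives
\begin{equation}\label{vanish}
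\sum_{v\in\cO}\Phi(v)^j=0\qquad\text{whenever }j\ge1\text{ and }(q-1)\nmid3j.
\end{equation}

First suppose that $p\ne3$. By Proposition~\ref{normal},
\[
\sum_{v\in\cO}\Phi(v)=\sum_{\Tr(y)=1}\frac{y_3\,\xi(y_1,y_2)^3}{(y_1y_2)^2}.
\]
Since $\deg\xi^3\le6\le q+1$, we may apply Lemma~\ref{residue} with $m=2$. The sum is therefore the coefficient of $YZ^2$ in $\xi^3$. Only the linear part of $\xi$ contributes to this coefficient, so
\[
\sum_{v\in\cO}\Phi(v)=-3a_2^2b_1 .
\]
As $(q-1)\nmid3$, it follows from \eqref{vanish} that $ab=0$.

Now suppose that $p=3$, so that $q\ge9$. We apply Lemma~\ref{residue} with $m=4$ and $g:=(1-Y-Z)\,\xi^6$, which has degree at most $13\le q+5$. It shows that the sum of $\Phi^2$ over $\cO$ is the coefficient of $Y^3Z^4$ in $g$. In characteristic $3$ we have
\[
\xi^3=-b_1^3Y^3-a_2^3Z^3+(\text{terms of degree }6),
\]
and hence
\[
\xi^6=b_1^6Y^6+2a_2^3b_1^3Y^3Z^3+a_2^6Z^6+(\text{terms of degree at least }9).
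\]
Therefore
\[
\sum_{v\in\cO}\Phi(v)^2=-2a_2^3b_1^3=a_2^3b_1^3 .
\]
As $(q-1)\nmid6$, we again conclude from \eqref{vanish} that $ab=0$.
\end{proof}

\begin{lemma}\label{rational}
If $W(a,b)$ is admissible and $ab=0$, then $a,b\in\F_q$.
\end{lemma}

\begin{proof}
The expression $(xy)^{q-1}$ defines a $T$-invariant function on $\cK$. Its sum over all singular vectors of $K^2$ is
\[
(q^3-1)\sum_{\Tr(u)=0}u^{q-1}.
\]
This vanishes, since we are summing a form of degree $q-1$ over a two-dimensional $\F_q$-space. By Lemma~\ref{average}, the sum of $(x_1y_1)^{q-1}$ over the singular vectors of $W(a,b)$ vanishes as well.

In the notation of \eqref{Qformula}, the linear forms $t,y_1,y_2,y_3$ on $W(a,b)$ are independent over $\overline{\F}_q$, and hence so are $x_1,y_1,y_2,y_3$. Modulo the ideal $(x_1,y_1)$ we have $t\equiv-a_1y_2-b_1y_3$, and thus
\[
Q\equiv(a_2+b_3)y_2y_3-(a_1y_2+b_1y_3)(y_2+y_3).
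\]
By Lemma~\ref{hasse}, this binary form is not a product of two independent linear forms. If $b=0$ it equals
\[
y_2\bigl((a_2-a_1)y_3-a_1y_2\bigr),
\]
so $a_2=a_1$ and $a\in\F_q$. If $a=0$ it equals
\[
y_3\bigl((b_3-b_1)y_2-b_1y_3\bigr),
\]
so $b_3=b_1$ and $b\in\F_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{admissible}]
By Lemmas~\ref{product} and~\ref{rational}, the pair $(a,b)$ is either $(c,0)$ or $(0,c)$ for some $c\in\F_q$. In both cases
\[
R(y)=c\,(y_1y_2+y_2y_3+y_3y_1).
\]
Proposition~\ref{normal}(a) shows that $c\ne0$. It also shows that $p\ne3$, since otherwise $\Tr(1)=R(1)=0$. In view of Lemma~\ref{average} we must have $q\equiv2\pmod3$. Finally, the map $\mu_c\colon(x,y)\mapsto(cx,c^2y)$ takes $W(c,0)$ to $W_1$ and takes $W(0,c)$ to $W_2$.
\end{proof}

\section{The examples for $q\equiv2\pmod3$}\label{examples}

We next prove the converse part of Theorem~\ref{main}. The existence of these parallelisms is the theorem of Penttila and Williams \cite{PW}. We include a verification because it is short in the present coordinates.

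\begin{proposition}\label{exist}
If $q\equiv2\pmod3$ then $W_1$ and $W_2$ are admissible, and a duality of\/ $\PG(3,q)$ interchanges $\cP_1$ and $\cP_2$.
\end{proposition}

\begin{proof}
The isometry $(x,y)\mapsto(y,x)$ interchanges two disjoint planes of $\cK$, so it is induced by a duality. It normalizes $T$ and interchanges $W_1$ with $W_2$. Thus we need only consider $W_1$.

Write $y=u+\lambda$ with $\Tr(u)=0$ and $\lambda\in\F_q$. Then \eqref{Qformula} becomes
\[
Q=3\lambda(\lambda+t)-(u_1^2+u_1u_2+u_2^2).
\]
Since $3\nmid q^3-1$, the last expression in parentheses vanishes only for $u=0$. Hence $W_1$ is elliptic.

Now let $c\ne1$ have norm $1$, and suppose that both $(x,y)$ and $(cx,y/c)$ lie in $W_1$. Then $r:=x_1-y_2$ and $s:=c_1x_1-y_2/c_2$ lie in $\F_q$. Solving for $x_1$ and $y_2$, and raising the formula for $y_2$ to the power $q^2$, we find that
\[
x_1=\frac{s/c_1-c_3r}{1-c_3},\qquad y_1=\frac{s/c_3-r}{1-c_2}.
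\]
It follows that
\[
\Nm(1-c)\,xy=(1-c_1)\bigl(c_3r^2-(1+1/c_1)rs+c_2s^2\bigr).
\]
The trace of the right side is $\bigl(\Tr(c)-\Tr(1/c)\bigr)(r^2+rs+s^2)$, while $\Nm(1-c)=\Tr(1/c)-\Tr(c)$. Therefore
\[
Q(x,y)=-(r^2+rs+s^2).
\]
This vanishes only when $r=s=0$, and then $x=y=0$. So the $n$ images of $W_1\cap\cK$ under $T$ are pairwise disjoint. Each has $q^2+1$ points, so together they cover all $n(q^2+1)$ points of $\cK$.
\end{proof}

\section{The case that $G$ is any group as in Theorem~\ref{main}}\label{groups}

It remains to reduce to the group $T$. This step uses standard group theory, in the spirit of \cite{JM}, and does not require the spreads to be regular. Put $n':=n/\gcd(n,3)$, and note that $q$ has order $3$ modulo every prime divisor of $n'$. We use two known facts.

\begin{itemize}
\item Let $q\ge4$. A proper subgroup of $\PSL_4(q)$ whose order is divisible by $n'$ fixes a point or a plane, unless $q=4$ and it preserves a subgeometry $\PG(3,2)$. This is read off from the list of maximal subgroups in \cite[Tables 8.8 and 8.9]{BHR}.
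\item A group of collineations of $\PG(2,q)$ which is transitive on points either contains $\PSL_3(q)$ or normalizes a Singer cycle. This is a special case of Hering's theorem; see \cite[Appendix 1]{Lie}.
\end{itemize}

\begin{lemma}\label{abelian}
If $q\ge5$, then every abelian group $G$ of collineations of\/ $\PG(3,q)$ whose order is divisible by $n$ is contained in $\PGL_4(q)$.
\end{lemma}

\begin{proof}
By Zsigmondy's theorem there is a prime $r$ modulo which $p$ has order $3h$. Then $r\mid n$ and $r\nmid h(q-1)$. So $G$ contains an element of order $r$, and it is induced by a linear map $s$ of $V$ of order $r$. The image $U$ of $s-1$ is three-dimensional. We may identify $U$ with $K$ in such a way that $s$ acts on it as multiplication by an element $\zeta$ with $\F_p(\zeta)=K$.

Let $g$ be a semilinear map which induces an element of $G$. Then $gsg^{-1}=\lambda s$ for some $\lambda\in\F_q^*$ with $\lambda^r=1$, whence $\lambda=1$. Thus $g$ preserves $U$ and commutes there with multiplication by every element of $\F_p(\zeta)\supseteq\F_q$. Hence $g$ is linear.
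\end{proof}

\begin{proposition}\label{reduction}
Let $q\ge4$, and let $G$ permute the spreads of a parallelism transitively. If $G$ satisfies condition~\textup{(c)} of Theorem~\ref{main}, then $q\not\equiv1\pmod3$. Moreover, after applying a collineation or a duality, the group $G$ contains $T$, and $T$ is transitive on the spreads.
\end{proposition}

\begin{proof}
The normal subgroup $G_0:=G\cap\PSL_4(q)$ has order divisible by $n'$, and it is a proper subgroup of $\PSL_4(q)$ by Lemma~\ref{central}. If $q=4$ then $G_0$ has index at most $2$ in $G$, so it is transitive on the $21$ spreads. It cannot preserve a subgeometry $\PG(3,2)$, since the $35$ lines of that subgeometry cannot be divided equally among $21$ spreads. Hence in all cases $G_0$ fixes a point or a plane, and after dualizing we may assume that it fixes the point $\F_qe$.

An element of $G_0$ whose order is a prime divisor of $n'$ fixes only one point. Therefore $G$ also fixes $\F_qe$. Each spread contains exactly one line through this point, so $G$ acts transitively on the points of the projective plane of $V/\F_qe$. This action is faithful by Lemma~\ref{central}. Represent each element of $G$ by the semilinear map which fixes $e$, and let it act on $V/\F_qe$. In this way $G$ becomes a subgroup of $\Gamma\mathrm{L}_3(q)$ which contains no nontrivial scalar.

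Suppose that $q\equiv1\pmod3$. If the group induced on the plane contains $\PSL_3(q)$, then the corresponding subgroup of $G$ is perfect. It is therefore a complement to the center of $\SL_3(q)$, which has order $3$. This is impossible because $\SL_3(q)$ is perfect.

So $G$ normalizes a Singer cycle, and we may identify $V/\F_qe$ with $K$ in such a way that $G$ consists of maps $z\mapsto cz^\sigma$ with $c\in K^*$ and $\sigma\in\Aut(K)$. Write $K^*=S\times S'$, where $S$ is the Sylow $3$-subgroup. The elements of order $3$ in $K^*$ lie in $\F_q$, so $G\cap K^*\le S'$. Hence the $S$-component of $c$ depends only on $\sigma$, and it defines a $1$-cocycle on the image of $G$ in $\Aut(K)$. By Hilbert's Theorem~90 this cocycle has the form $u/u^\sigma$, where we may take $u\in S$. Then $G$ preserves the coset $uS'$. Since $3\mid n$, the image of $uS'$ in $K^*/\F_q^*$ is a proper subset, which contradicts transitivity.

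Thus $q\not\equiv1\pmod3$, so that $n=n'$ is prime to $3(q-1)$. If the group induced on the plane contains $\PSL_3(q)=\PGL_3(q)$, then it contains a Singer cycle. Otherwise its linear part has order divisible by $n$ and lies in the normalizer of a Singer cycle in $\PGL_3(q)$. This normalizer has order $3n$, so again the group contains a Singer cycle.

It follows that $G\cap\PGL_4(q)$ has a cyclic subgroup of order $n$ which is transitive on the spreads. Its lift to $\GL_4(q)$ fixing $e$ preserves a complement to $\F_qe$, by Maschke's theorem, and acts faithfully and irreducibly on this complement. Identifying the complement with $K$ turns this subgroup into $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The converse is Proposition~\ref{exist}. For $q=2$ there are exactly two classes of parallelisms, and they are interchanged by dualities \cite[Chapter 17]{Hir}, so they are represented by $\cP_1$ and $\cP_2$. For $q=3$, exhaustive computer searches show that there is no regular parallelism \cite{Bet,Pr97}.

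Now let $q\ge4$. Condition (b) implies (c). So does (a), by Lemma~\ref{abelian} when $q\ge5$, and because $k\le2$ when $q=4$. Proposition~\ref{reduction} shows that $q\ge5$ and that, up to a collineation or a duality, $\cP$ is the $T$-orbit of the spread given by an admissible solid. By Theorem~\ref{admissible} we have $q\equiv2\pmod3$, and a collineation maps this orbit to $\cP_1$ or $\cP_2$. Since $\cP_1$ and $\cP_2$ are dual to each other, a collineation also maps $\cP$ itself to one of them.
\end{proof}

\end{document}
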